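\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\epsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Tr}{Tr}

\title{Inner products between eigenstates of\\ two different Richardson-Gaudin models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate inner products between eigenstates of two different Richardson-Gaudin models from the eigenvalues of their conserved charges. The models may be fully anisotropic (XYZ) and need not have a reference state. For two arbitrary magnetic fields, the transition probability is a ratio of Gaudin-like determinants. The inner product itself, phase included, follows from a recursion that costs as much as one determinant. The known on-shell/off-shell determinant extends to the same models, and these three results hold for arbitrary spins.

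If two models of $L$ spins $1/2$ also differ in $k$ inhomogeneities, the inner product takes $4^k\,\mathrm{poly}(L)$ operations. For unrestricted $k$ the problem is \#P-hard, and the exponential dependence on $k$ is necessary under the counting exponential time hypothesis.
\end{abstract}

\tableofcontents

\section{Introduction}

Richardson-Gaudin models describe pairing in small superconductors, central spins and related systems. Calculations with their eigenstates depend on efficient expressions for inner products. After a sudden change of parameters, for instance, one needs the inner products between the old and the new eigenstates, and each is a sum of exponentially many terms. The classical tool is Slavnov's determinant \cite{Sl}. Building on \cite{FS,TF,XXZ}, Claeys, Van Neck and De Baerdemacker \cite{CVD} showed that the inner product of an on-shell and an off-shell state of $L$ spins $1/2$ is an explicitly normalized $L\times L$ determinant, whose matrix depends on the states only through the sum of their eigenvalue-based variables. Their theorem concerns the rational and hyperbolic models with a reference state, and both states must have the same inhomogeneities.

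Several extensions are known. The rational model in a tilted field was treated in \cite{FT}. For the isotropic spin chain, eigenstates with different twists can be placed in one family of off-shell states, so that their overlap is again a determinant \cite{BS21,BH}. Overlaps after particular changes of a boundary field of the open XXZ chain are given in \cite{AKT,NT}. In the rational Richardson-Gaudin model there are eigenvalue-based formulas for one- and two-body density matrices \cite{FDMJ}, and for states that differ in a few blocked levels \cite{Jo,JKKL}.

The most general Richardson-Gaudin models in a magnetic field are the XYZ models of \cite{Sk12,CDDF}. Their eigenvalues satisfy quadratic equations \cite{DF}, their projectors are operator-valued determinants \cite{FD}, and they admit a modified Bethe ansatz \cite{Sk23}. Whether their overlaps have determinant representations was left open in \cite{CDDF}.

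In this work we first extend the determinant of \cite{CVD} to these models. That extension reaches the eigenstates of a second model only if the two fields satisfy a linear constraint. Our main results remove this constraint, and then allow some of the inhomogeneities to differ as well. They come from a closed system of linear relations between form factors. The idea of characterizing inner products by a linear system appears, in a different form, in \cite{BS19}.

Section \ref{sec:models} introduces the models and Section \ref{sec:results} states the results. Section \ref{sec:cauchy} constructs the states from Cauchy matrices, and Section \ref{sec:main} contains the main derivation. Section \ref{sec:spin} treats arbitrary spins, and Section \ref{sec:concl} concludes. Two auxiliary arguments and the hardness proof are in the appendices.

\section{Richardson-Gaudin models}\label{sec:models}

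\subsection{Conserved charges}

All parameters may be complex. Fix $q_\alpha(\e)=a_\alpha\e+c_\alpha$ for $\alpha=x,y$, and put $q_z=1$, $a_z=0$ and $P=q_xq_y$. The inhomogeneities $\e_1,\dots,\e_L$ are distinct, with $P(\e_i)\neq0$, and $\e_{ij}=\e_i-\e_j$. Choose square roots $u_{i\alpha}$ of $q_\alpha(\e_i)$, with $u_{iz}=1$, and set
\[
w_i=u_{ix}u_{iy},\qquad T_i^\alpha=\frac{w_i}{u_{i\alpha}}\,\sigma_i^\alpha ,
\]
where $\sigma_i^\alpha$ are Pauli matrices. For a field $b=(b_x,b_y,b_z)$ the conserved charges are
\begin{equation}\label{R}
R_i=\frac1{P(\e_i)}\sum_\alpha T_i^\alpha\Big(b_\alpha-\frac{q_\alpha(\e_i)}2\sum_{j\ne i}\frac{T_j^\alpha}{\e_{ij}}\Big)+\frac12\sum_{j\neq i}\frac1{\e_{ij}} .
\end{equation}
Up to factors and additive constants, these are the commuting charges of \cite{CDDF}. The coupling constant has been absorbed in $b$. The rational and hyperbolic models of \cite{CVD} have $q_y=1$ and $b=(b_x,0,0)$, with $q_x=1$ and $q_x=\e$ respectively.

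\subsection{Eigenvalue-based framework}

A function of $\e$ will also denote its vector of values at the $\e_i$, or the corresponding diagonal matrix. We write $E=\mathrm{diag}(\e_i)$ and $\one=(1,\dots,1)^T$. For $\lambda\in\mathbb C^L$ define the matrix $J(\lambda)$ by
\begin{equation}\label{J}
\big(J(\lambda)f\big)_i=\lambda_if_i-\sum_{j\neq i}\frac{f_i-f_j}{\e_{ij}} .
\end{equation}
It is the transpose of the Gaudin-like matrix of \cite{CVD}, and $[E,J(\lambda)]=\one\one^T-1$. By \cite{DF,CDDF}, every joint eigenvalue $\Lambda=(\Lambda_1,\dots,\Lambda_L)$ of the $R_i$ satisfies
\begin{equation}\label{quad}
J(\Lambda)(P\Lambda)=\sum_\alpha\frac{b_\alpha^2}{q_\alpha}-\frac{a_xa_y(L-1)^2}4 .
\end{equation}
We call $\Lambda$ \emph{simple} if its generalized eigenspace is one-dimensional, and then write $\Pi$ for its spectral projector. For Hermitian charges, simple means non-degenerate.

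\begin{lemma}\label{lem:mult}
The joint eigenvalues are the solutions of \eqref{quad}, with the same multiplicities. In particular, $\Lambda$ is simple if and only if $\det J(2\Lambda)\neq0$.
\end{lemma}

Appendix \ref{app:quad} proves this and translates the equations of \cite{DF,CDDF} into the form \eqref{quad}.

\subsection{A frame for Bethe states}

Choose constants with $\kappa_x^2q_y+\kappa_y^2q_x=1$ identically in $\e$. This is possible unless $q_x$ and $q_y$ are proportional and non-constant. That case is an XXZ model, and the substitution $\e\to1/q_x(\e)$ with a relabelling of the axes rewrites it with constant $q_y$. The rotated operators
\[
\tau_i^1=\kappa_xu_{iy}\sigma_i^y-\kappa_yu_{ix}\sigma_i^x,\qquad
\tau_i^2=\sigma_i^z,\qquad
\tau_i^3=\kappa_xu_{iy}\sigma_i^x+\kappa_yu_{ix}\sigma_i^y
\]
satisfy the Pauli algebra. Put $\tau_i^\pm=(\tau_i^1\pm\ii\tau_i^2)/2$ and $\hat n_i=(1+\tau_i^3)/2$. Let $\ket I$ be the basis state whose up spins in this frame form the set $I$, and let $\bra I$ be the dual basis. Define
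\[
\ell=b_x\kappa_xq_y+b_y\kappa_yq_x,\qquad \varphi=\ell/P,\qquad \xi=b_y\kappa_x-b_x\kappa_y,\qquad \nu=\kappa_x\kappa_y\Delta,
\]
with $\Delta=a_yc_x-a_xc_y$. The defining relation gives $\kappa_x^2\Delta=-a_x$ and $\kappa_y^2\Delta=a_y$, and hence
\begin{equation}\label{ids}
\nu^2=-a_xa_y,\qquad \frac{d\ell}{d\e}=-\nu\xi,\qquad \ell^2+\xi^2P=b_x^2q_y+b_y^2q_x .
\end{equation}
Inverting the rotation, we find
\begin{align*}
\sum_\alpha b_\alpha T_i^\alpha&=\ell(\e_i)\tau_i^3+w_i(\xi\tau_i^1+b_z\tau_i^2),\\
\sum_\alpha q_\alpha(\e_i)T_i^\alpha T_j^\alpha&=w_i^2\tau_i^3\tau_j^3+w_iw_j(\tau_i^1\tau_j^1+\tau_i^2\tau_j^2)+\nu w_i\e_{ij}\tau_i^1\tau_j^3 .
\end{align*}
The charges therefore take the form
\begin{equation}\label{Rrot}
R_i=\hat n_iU_i+(1-\hat n_i)V_i+w_i^{-1}\big(\tau_i^+B_i^-+\tau_i^-B_i^+\big),
\end{equation}
where the following operators do not act on site $i$:
\[
U_i=\varphi_i+\sum_{j\ne i}\frac{1-\hat n_j}{\e_{ij}},\qquad
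V_i=-\varphi_i+\sum_{j\ne i}\frac{\hat n_j}{\e_{ij}},\qquad
B_i^\pm=\xi\pm\ii b_z-\sum_{j\ne i}\Big(\frac\nu2\tau_j^3+\frac{w_j\tau_j^\pm}{\e_{ij}}\Big).
\]
When $m$ of the other spins are up, the diagonal part of $B_i^\pm$ equals
\[
\beta_m^\pm=\xi\pm\ii b_z-\tfrac\nu2(2m-L+1).
\]
Such a number-dependent shift is typical of the modified Bethe ansatz \cite{Sk23}. We call the model \emph{non-resonant} if $\beta_m^\pm\neq0$ for $0\le m<L$. This holds for generic fields. Finally, put
\[
\gamma_m^\pm=\prod_{0\le j<m}\beta_j^\pm,\qquad w_I=\prod_{i\in I}w_i,\qquad \Lambda^\pm=\Lambda\pm\varphi .
\]
In the models of \cite{CVD} we take $(\kappa_x,\kappa_y)=(1,0)$. Then $\Lambda^+$ and $\Lambda^-$ are the eigenvalue-based variables of a Bethe state and of its dual.

\section{Overview of the main results}\label{sec:results}

\subsection{On-shell and off-shell states}

Let $D_I(\lambda)$ be the determinant of the matrix \eqref{J} built from the sites in $I$ alone, with $D_\emptyset=1$. Suppose $\gamma_L^+\ne0$. For arbitrary $\lambda\in\mathbb C^L$ and a joint eigenvalue $\Lambda$, define
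\begin{equation}\label{states}
|\lambda)=\sum_I\frac{w_I}{\gamma^+_{|I|}}D_I(\lambda)\ket I,\qquad
\ket\Lambda=|\Lambda^+),\qquad
\bra\Lambda=\sum_I\frac{\gamma^+_{|I|}}{w_I}D_{I^c}(\Lambda^-)\bra I .
\end{equation}
The vectors $|\lambda)$ are the off-shell states.

\begin{theorem}\label{thm:off}
Up to scalars, $\ket\Lambda$ and $\bra\Lambda$ are the only right and left eigenvectors with eigenvalue $\Lambda$. For every $\lambda\in\mathbb C^L$,
\begin{equation}\label{off}
\langle\Lambda|\lambda)=\det J(\Lambda^-+\lambda),\qquad\text{and in particular}\qquad \langle\Lambda|\Lambda\rangle=\det J(2\Lambda).
\end{equation}
\end{theorem}

Section \ref{sec:cauchy} shows how this contains the determinant of \cite{CVD}. An eigenstate at another field is among the states $|\lambda)$ if that field has the same value of $\xi+\ii b_z$. The next results need no such condition.

\subsection{Two arbitrary fields}

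Take a second model with the same sites and field $\tilde b$, and mark its quantities with a tilde. With $\delta=b-\tilde b$, define the polynomial
\[
\Theta=\delta_x^2q_y+\delta_y^2q_x+\delta_z^2q_xq_y .
\]
Write it in any way as $\Theta=\theta_1\theta_2$, with factors of degree at most one.

\begin{theorem}\label{thm:prob}
For any $q_x,q_y$, any two fields and any simple eigenvalues $\Lambda,\tilde\Lambda$,
\begin{equation}\label{prob}
\Tr(\Pi\tilde\Pi)=\frac1{\det J(2\Lambda)\,\det J(2\tilde\Lambda)}
\det\begin{pmatrix}J(\Lambda+\tilde\Lambda)&\theta_1/P\\ \theta_2/P&J(\Lambda+\tilde\Lambda)\end{pmatrix}.
\end{equation}
With $J=J(\Lambda+\tilde\Lambda)$ and $\theta^2=a_xa_y\delta_z^2$, the block determinant equals the $L\times L$ expression
\begin{equation}\label{small}
\det\big(JPJ-\Theta/P+\theta[E,J]\big)\big/\det P .
\end{equation}
\end{theorem}

For Hermitian charges, $\Tr(\Pi\tilde\Pi)$ is the squared modulus of the inner product of the normalized eigenstates. For $L=1$, \eqref{prob} gives $(1+\cos\vartheta)/2$, where $\vartheta$ is the angle between the two spin directions.

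If $\Theta$ is a perfect square, we can take $\theta_1=\theta_2$. The block determinant then splits into $\det(J+\theta_1/P)\det(J-\theta_1/P)$, two determinants of the type in \cite{CVD}. This always happens in the rational model. In an XYZ model $\Theta$ is not a square even when only $b_z$ changes. In the hyperbolic model it is not a square when a real transverse field changes.

The phase is supplied by the following recursion, which takes $O(L^3)$ operations.

\begin{theorem}\label{thm:rec}
Let both models be non-resonant. Starting from $F_0=\det J(\Lambda^-)$ and $n_0=f_{-1}=0$, define vectors $f_m,n_{m+1}\in\mathbb C^L$ and numbers $F_{m+1}$, for $0\le m<L$, by
\begin{align}
\beta_m^-f_m&=\tilde\beta_{m-1}^-f_{m-1}+P\big[F_m\Lambda^+-J(\Lambda^++\tilde\Lambda^-)\,n_m\big],\label{recf}\\
\tilde\beta_m^+n_{m+1}&=J(\Lambda^-+\tilde\Lambda^+)\,f_m-\beta_m^+(F_m\one-n_m),\label{recn}\\
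(m+1)F_{m+1}&=\one^Tn_{m+1}.\label{recF}
\end{align}
Then $\langle\Lambda|\tilde\Lambda\rangle=F_0+F_1+\dots+F_L$.
\end{theorem}

\subsection{Different inhomogeneities}

Now let the first model live on the sites $\cC\cup\cK$ and the second on $\cC\cup\tilde\cK$. They have the same $q_x,q_y$ and arbitrary fields. The sites in $\cC$ have the same $\e_i$ and $u_{i\alpha}$ in both models, and the other sites are unrelated. Put $k=|\cK|$, $\tilde k=|\tilde\cK|$ and $M=|\cC|+k+\tilde k$.

\begin{theorem}\label{thm:local}
(i) If both models are non-resonant, the $2^{\tilde k}\times2^k$ matrix $\Tr_\cC\ket{\tilde\Lambda}\bra\Lambda$ can be computed from the parameters and the eigenvalues in $O(2^{k+\tilde k}M^3)$ arithmetic operations.

(ii) For arbitrary fields, simple eigenvalues and any configurations $I,\tilde I$, the matrix $\Tr_\cC\big(\tilde\Pi\ket{\tilde I}\bra I\Pi\big)$ can be computed in $2^{k+\tilde k}M^{O(1)}$ operations.
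\end{theorem}

Part (ii) covers resonant fields by normalizing the eigenstates as $\bra I\Pi$ and $\tilde\Pi\ket{\tilde I}$. If $\cK$ and $\tilde\cK$ are the same $k$ spins with different inhomogeneities, the trace of the matrix is the inner product. If they are the same spins with the same inhomogeneities, the matrix contains all form factors on these spins. The restriction to small $k$ cannot be dropped.

\begin{theorem}\label{thm:hard}
For eigenstates of two rational models of $L$ spins with different inhomogeneities, computing the squared normalized inner product to accuracy $4^{-L-1}$ is \#P-hard. This holds even if the inhomogeneities have $O(L)$ bits and the eigenvalues can be computed to any precision in polynomial time. Under the counting exponential time hypothesis, no algorithm runs in time $2^{o(k)}\mathrm{poly}(L)$.
\end{theorem}

Theorem \ref{thm:hard} is proved in Appendix \ref{app:hard}.

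\section{Cauchy matrices and dual states}\label{sec:cauchy}

We use one known identity \cite{FS,TF}. If $\lambda_i=\sum_{a=1}^N(\e_i-v_a)^{-1}$, then
\begin{equation}\label{perm}
D_I(\lambda)=\sum_{\pi}\prod_{i\in I}\frac1{\e_i-v_{\pi(i)}},
\end{equation}
where $\pi$ runs over the injections of $I$ into $\{1,\dots,N\}$. The case $N<|I|$ follows by sending rapidities to infinity. Two consequences are
\begin{align}
\lambda_iD_I(\lambda)&=D_{I+i}(\lambda)+\sum_{j\in I}\frac{D_I(\lambda)-D_{I+i-j}(\lambda)}{\e_{ij}}\qquad(i\notin I),\label{Drec}\\
\det J(\lambda+\lambda')&=\sum_ID_I(\lambda)\,D_{I^c}(\lambda').\label{Dsum}
\end{align}
For \eqref{Drec}, multiply \eqref{perm} by $\lambda_i$. The unused rapidities give $D_{I+i}$. For a rapidity $v$ already used by site $j$, apply
\[
\frac1{(\e_i-v)(\e_j-v)}=\frac1{\e_{ij}}\Big(\frac1{\e_j-v}-\frac1{\e_i-v}\Big).
\]
For \eqref{Dsum}, apply \eqref{perm} to the union of two sets of rapidities. Both identities are polynomial, and for $N=L$ the rapidities parametrize an open set of vectors $\lambda$. Hence they hold for all $\lambda,\lambda'$.

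\begin{proof}[Proof of Theorem \ref{thm:off}]
Let $\psi$ be a right eigenvector, with components $\psi_I$. For $i\notin I$, \eqref{Rrot} gives
\[
\beta^+_{|I|}\psi_{I+i}=w_i\Big(\Lambda_i^+-\sum_{j\in I}\frac1{\e_{ij}}\Big)\psi_I+\sum_{j\in I}\frac{w_j}{\e_{ij}}\psi_{I+i-j}.
\]
These equations determine $\psi$ from $\psi_\emptyset$, and $|\Lambda^+)$ solves them by \eqref{Drec}. For a left eigenvector $\bar\psi$ and $i\in I$ we have instead
\[
\beta^+_{|I|-1}\bar\psi_{I-i}=w_i\Big(\Lambda_i^--\sum_{j\notin I}\frac1{\e_{ij}}\Big)\bar\psi_I+\sum_{j\notin I}\frac{w_j}{\e_{ij}}\bar\psi_{I-i+j}.
\]
These determine $\bar\psi$ from its fully polarized component. They are solved by $\bra\Lambda$, by \eqref{Drec} applied to $I^c$. In the inner product the factors $w_I$ and $\gamma^+_{|I|}$ cancel, and \eqref{Dsum} gives \eqref{off}.
\end{proof}

Transposition in the basis $\ket I$ changes \eqref{Rrot} only by exchanging $\beta^+$ and $\beta^-$. In a non-resonant model the left eigenvector therefore has a second, dual representation,
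\begin{equation}\label{dual}
\langle\Lambda|I\rangle=\det J(\Lambda^-)\,\frac{w_I}{\gamma^-_{|I|}}D_I(\Lambda^+).
\end{equation}
The constant is fixed by $I=\emptyset$. Taking all sites for $I$ gives
\begin{equation}\label{dual2}
\det J(\Lambda^+)\det J(\Lambda^-)\det P=\gamma_L^+\gamma_L^- .
\end{equation}

To recover the determinant of \cite{CVD}, add to one of its models a field with $\beta^+=1$ and $\beta^-=0$. This triangular term does not change the spectrum. By \eqref{perm}, $N$ rapidities give
\[
|\lambda)=\prod_{a=1}^N\Big(1+\sum_i\frac{w_i\tau_i^+}{\e_i-v_a}\Big)\ket\emptyset ,
\]
which has at most $N$ up spins. If $\Lambda$ is the simple eigenvalue of a Bethe state with $N$ rapidities, then $\bra\Lambda$ is a multiple of that state plus terms with more than $N$ up spins. Only the two Bethe states contribute to \eqref{off}, which becomes the formula of \cite{CVD} up to normalization.

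\section{From form factors to determinants}\label{sec:main}

\subsection{A closed linear system}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Let $\cE_m$ project onto the states with $m$ up spins, and write $\langle O\rangle=\bra\Lambda O\ket{\tilde\Lambda}$. We show that the recursion is satisfied by
\[
F_m=\langle\cE_m\rangle,\qquad (n_m)_i=\langle\hat n_i\cE_m\rangle,\qquad (f_m)_i=w_i\langle\tau_i^+\cE_m\rangle .
\]
The initial values follow from \eqref{states}, and \eqref{recF} holds because $\sum_i\hat n_i\cE_m=m\cE_m$. Let $\cE_m^i$ project onto the states with $m$ up spins among the sites other than $i$.

Take $O=\tau_i^+\cE_m=\tau_i^+\cE_m^i$. By \eqref{Rrot},
\[
R_iO+O\tilde R_i=(U_i+\tilde V_i)\,O+w_i^{-1}\big[(1-\hat n_i)B_i^+\cE_m^i+\hat n_i\cE_m^i\tilde B_i^+\big].
\]
Here $U_i+\tilde V_i=\varphi_i-\tilde\varphi_i+\sum_{j\ne i}1/\e_{ij}$ is a number. The terms containing $\tau_j^+$ combine through
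\[
(1-\hat n_i)\tau_j^+\cE_m^i+\hat n_i\cE_m^i\tau_j^+=\tau_j^+\cE_m .
\]
The square bracket therefore equals
\[
\beta_m^+(1-\hat n_i)\cE_m+\tilde\beta_m^+\hat n_i\cE_{m+1}-\sum_{j\neq i}\frac{w_j}{\e_{ij}}\tau_j^+\cE_m .
\]
Since $\langle R_iO+O\tilde R_i\rangle=(\Lambda_i+\tilde\Lambda_i)\langle O\rangle$, this gives \eqref{recn}.

Next, \eqref{Rrot} gives
\[
R_i(1-\hat n_i)\cE_m-\hat n_i\cE_m\tilde R_i=\big[(1-\hat n_i)V_i-\hat n_i\tilde U_i\big]\cE_m+w_i^{-1}\tau_i^+\big(B_i^-\cE_m^i-\cE_{m-1}^i\tilde B_i^-\big).
\]
The square bracket equals $-\varphi_i+(\varphi_i-\tilde\varphi_i)\hat n_i+\sum_{j\ne i}(\hat n_j-\hat n_i)/\e_{ij}$. In the last term the operators $\tau_j^-$ cancel, because $\tau_j^-\cE_m^i=\cE_{m-1}^i\tau_j^-$. This leaves $w_i^{-1}\tau_i^+(\beta_m^-\cE_m-\tilde\beta_{m-1}^-\cE_{m-1})$. The matrix element of the left-hand side is $\Lambda_iF_m-(\Lambda_i+\tilde\Lambda_i)(n_m)_i$, and \eqref{recf} follows.
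\end{proof}

The proof also gives \eqref{recf} for $m=L$. We will use this together with $f_L=0$ and $n_L=F_L\one$.

\subsection{Sites that are not shared}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Put $L=|\cC|$, and build $J$, $P$, $\cE_m$ and $\beta_m^\pm$ from the shared sites. Define $\langle O\rangle=\Tr_\cC\big(O\ket{\tilde\Lambda}\bra\Lambda\big)$, so that $F_m$ and the entries of $n_m,f_m$ are $2^{\tilde k}\times2^k$ matrices. For $i\in\cC$, the sites in $\cK$ add terms to $U_i$, $V_i$ and $B_i^\pm$ that commute with all operators on $\cC$. The preceding calculation therefore holds with the replacements
\[
\Lambda_i^\pm\to\Lambda_i^\pm-\sum_{l\in\cK}\frac{1\pm\tau_l^3}{2\e_{il}},\qquad
\beta_m^\pm\to\beta_m^\pm-\sum_{l\in\cK}\Big(\frac\nu2\tau_l^3+\frac{w_l\tau_l^\pm}{\e_{il}}\Big)
\]
in row $i$ of \eqref{recf} and \eqref{recn}, and likewise for the second model. Operators on $\cK$ multiply from the right, and operators on $\tilde\cK$ from the left. No term contains more than one of them, so no ordering question arises.

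The operator that replaces $\beta_m^-$ is triangular, with at most $k+1$ non-zero entries in each column. Its diagonal entries are among the numbers $\beta^-$ of the complete first model, so it is invertible. The same holds for $\tilde\beta_m^+$. Each of the $L$ steps thus costs $O(2^{k+\tilde k}LM)$ operations. The initial matrix $F_0$ consists of products of the components \eqref{states} with all shared spins down, which requires $2^k+2^{\tilde k}$ determinants. This proves (i).

For (ii), add a variable $t$ to $b_z$ and to $\tilde b_z$. Both models are non-resonant for small $t\neq0$, and each $\beta$ vanishes at most to first order at $t=0$. By Lemma \ref{lem:mult}, the Taylor coefficients of $\Lambda(t)$ follow from \eqref{quad} by solving linear systems with the invertible matrix $J(2\Lambda)$. The same holds for $\tilde\Lambda(t)$. The required matrix is analytic at $t=0$. For $t\ne0$ it equals
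\[
\frac{\langle I|\Lambda\rangle\,\langle\tilde\Lambda|\tilde I\rangle}{\det J(2\Lambda)\det J(2\tilde\Lambda)}\;\Tr_\cC\ket{\tilde\Lambda}\bra\Lambda ,
\]
with the norms taken in the two complete models. Evaluate this by (i) in truncated Laurent series, computing the determinants without division \cite{Be}. Each of the $2L$ triangular solves loses at most $M+1$ orders in $t$. The initial data and the prefactor lose $O(M)$ orders. Series of length $O(M^2)$ therefore determine the value at $t=0$.
\end{proof}

\subsection{Reduction to a determinant}

We now prove Theorem \ref{thm:prob}. Put $J=J(\Lambda+\tilde\Lambda)$ and
\[
\chi=\varphi-\tilde\varphi,\qquad \delta^\pm=\beta_m^\pm-\tilde\beta_m^\pm,\qquad H=(J-\chi)P(J+\chi).
\]
The numbers $\delta^\pm$ do not depend on $m$. Assume for now that both models are non-resonant and that $\one,H\one,\dots,H^{L-1}\one$ are linearly independent. These assumptions are removed at the end.

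\paragraph{Summing the linear system.}
Let $(p_m,s_m)_{0\le m\le L}$ solve the scalar recurrence
\begin{equation}\label{scalar}
\tilde\beta_m^-p_{m+1}-\beta_m^-p_m=\frac{s_m}{\beta_m^+},\qquad
s_{m+1}=\frac{\tilde\beta_m^+}{\beta_m^+}s_m-\mu p_{m+1},
\end{equation}
with a parameter $\mu$. Write $F[p]=\sum_mp_mF_m$ and $n[p]=\sum_mp_mn_m$. Multiplying \eqref{recf} by $p_m$ and summing over $0\le m\le L$ gives
\[
P(J+\chi)\,n[p]=F[p]\,P\Lambda^++\sum_{m<L}\frac{s_m}{\beta_m^+}f_m .
\]
Apply $J-\chi$ and use \eqref{recn}. The last sum becomes
\[
\sum_{m<L}\big[s_m(F_m\one-n_m)+(s_{m+1}+\mu p_{m+1})n_{m+1}\big]=F[s]\one+\mu\,n[p],
\]
because $n_0=0$ and $n_L=F_L\one$. Hence
\begin{equation}\label{res}
(H-\mu)\,n[p]=F[p]\,(J-\chi)P\Lambda^++F[s]\,\one .
\end{equation}

\paragraph{The characteristic polynomial.}
Take the two solutions with $(p_0,s_0)=(1,-\delta^-\beta_0^+)$ and $(\bar p_0,\bar s_0)=(0,1)$. They are polynomial in $\mu$, and \eqref{scalar} gives
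\[
p_m\bar s_m-\bar p_ms_m=\rho_m:=\frac{\gamma_m^-\tilde\gamma_m^+}{\gamma_m^+\tilde\gamma_m^-}.
\]
Eliminating the first term on the right of \eqref{res}, we obtain
\begin{equation}\label{W}
(H-\mu)\,y(\mu)=W(\mu)\one ,
\end{equation}
where
\[
y=F[p]\,n[\bar p]-F[\bar p]\,n[p],\qquad W=\sum_{m,j}F_mF_j\,(p_m\bar s_j-\bar p_ms_j).
\]
For fixed $j$, the last bracket is the first component of the solution of \eqref{scalar} that equals $(\rho_j,0)$ at $m=j$. For $m>j$ its degree in $\mu$ is less than $m-j$. For $m\le j$ its degree is $j-m$, and the step from $m+1$ to $m$ multiplies its leading term by $-\mu/(\tilde\beta_m^+\beta_m^-)$. So $W$ has degree at most $L$, and the coefficient of $(-\mu)^L$ is
\[
\omega=\frac{F_0F_L\,\rho_L}{\tilde\gamma_L^+\gamma_L^-}=\frac{F_0F_L}{\gamma_L^+\tilde\gamma_L^-}.
\]
Since $y$ is a polynomial, \eqref{W} implies $W(H)\one=0$. By the independence assumption, the characteristic polynomial of $H$ divides $W$. Therefore
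\begin{equation}\label{adj}
W=\omega\det(H-\mu),\qquad y=\omega\,\mathrm{adj}(H-\mu)\,\one .
\end{equation}

\paragraph{Factorization.}
At $\mu_0=\delta^-(\delta^+-\nu)$ the first solution is $p_m=1$, $s_m=-\delta^-\beta_m^+$. There $\rho_j=\bar s_j+\delta^-\beta_j^+\bar p_j$. Put
\[
H_*=H-\mu_0-\nu\delta^-\one\one^T .
\]
The matrix determinant lemma and \eqref{adj} give $\omega\det H_*=W(\mu_0)-\nu\delta^-\one^Ty(\mu_0)$. Using $\one^Tn_j=jF_j$ and $-\nu j=\beta_j^+-\beta_0^+$, we find
\begin{align}
\omega\det H_*&=\sum_{m,j}F_mF_j\Big[\bar s_j+\delta^-\beta_j^+\bar p_m+\delta^-(\beta_j^+-\beta_0^+)(\bar p_j-\bar p_m)\Big]\nonumber\\
&=\Big(\sum_mF_m\Big)\Big(\sum_j\rho_jF_j\Big).\label{fact}
\end{align}
The term with $\beta_0^+$ has dropped out by antisymmetry.

The first factor is $\langle\Lambda|\tilde\Lambda\rangle$. To identify the second, let $\tilde F_0=\det J(\tilde\Lambda^-)$. Both $F_0$ and $\tilde F_0$ are non-zero by \eqref{dual2}. The dual representation \eqref{dual} gives
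\[
F_m=\frac{F_0}{\gamma_m^-\tilde\gamma_m^+}\sum_{|I|=m}w_I^2D_I(\Lambda^+)D_I(\tilde\Lambda^+).
\]
Exchanging the two models shows that $\sum_j\rho_jF_j=(F_0/\tilde F_0)\langle\tilde\Lambda|\Lambda\rangle$. By \eqref{states} we also have $F_L=\gamma_L^+\det J(\tilde\Lambda^+)/\tilde\gamma_L^+$, so \eqref{dual2} gives $\omega=F_0/(\tilde F_0\det P)$. Equation \eqref{fact} becomes
\begin{equation}\label{prod}
\langle\Lambda|\tilde\Lambda\rangle\langle\tilde\Lambda|\Lambda\rangle=\frac{\det H_*}{\det P}.
\end{equation}

\paragraph{The form of the matrix.}
The function $P\chi=\ell-\tilde\ell$ is linear in $\e$. By \eqref{ids}, $[J,P\chi]=\nu(\xi-\tilde\xi)[E,J]$ and $P\chi^2+\delta^+\delta^-=\Theta/P$. Since $[E,J]=\one\one^T-1$,
\[
H_*=JPJ-\Theta/P+\nu(\xi-\tilde\xi-\delta^-)[E,J]=JPJ-\Theta/P+\ii\nu\delta_z[E,J].
\]
As $(\ii\nu\delta_z)^2=a_xa_y\delta_z^2$, the right-hand side of \eqref{prod} is \eqref{small}.

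To compare this with the block determinant, multiply both block rows by $P$. The matrix becomes $PJ\otimes1+A(E)$, where $A(\e)=\left(\begin{smallmatrix}0&\theta_1\\\theta_2&0\end{smallmatrix}\right)$. The coefficient of $\e$ in $A$ has eigenvalues $\pm\theta$. If $\theta\ne0$, a constant conjugation brings $A$ to the form $\left(\begin{smallmatrix}h&d_1\\d_2&-h\end{smallmatrix}\right)$. Here $h$ is linear with slope $-\theta$, the $d_1,d_2$ are constants, and $h^2+d_1d_2=\Theta$. The determinant is then
\[
\det\big[(PJ-h)(PJ+h)-d_1d_2\big]=\det P\,\det\big(JPJ-\Theta/P+\theta[E,J]\big).
\]
Dividing by $(\det P)^2$ gives \eqref{small}, for either sign of $\theta$. The case $\theta=0$ follows by continuity in $\theta_1,\theta_2$.

\paragraph{Removing the assumptions.}
Together with the norms in \eqref{off}, equation \eqref{prod} proves \eqref{prob} under our two assumptions. Appendix \ref{app:quad} shows that they hold, for all pairs of eigenvalues, on a dense set of parameters. Simple eigenvalues and their projectors depend continuously on the parameters, and so does \eqref{small}. Hence \eqref{prob} holds everywhere, including at resonant fields and for proportional $q_x,q_y$. \qed

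\section{Extension to arbitrary spins}\label{sec:spin}

Let level $i$ carry spin $d_i/2$. Put $L=\sum_id_i$ and $T_i^\alpha=2w_iS_i^\alpha/u_{i\alpha}$. The charges now contain a single-ion term \cite{Sk12}:
\[
Q_i=\sum_\alpha T_i^\alpha\Big(b_\alpha-\frac{a_\alpha}4T_i^\alpha-\frac{q_\alpha(\e_i)}2\sum_{j\ne i}\frac{T_j^\alpha}{\e_{ij}}\Big)+\frac{d_i^2}4P'(\e_i)+\frac{d_iP(\e_i)}2\sum_{j\ne i}\frac{d_j}{\e_{ij}} .
\]
For spins $1/2$ this is $P(\e_i)R_i$. As in \cite{EGF,FTM}, the eigenvalue-based variables must be supplemented by derivatives. We replace $\mathbb C^L$ by the $L$-dimensional algebra $\mathcal A=\mathbb C[\e]/\prod_i(\e-\e_i)^{d_i}$ and set
\begin{equation}\label{Jspin}
J(\lambda)f=\lambda f+f'-\sum_id_i\frac{f(\e)-f(\e_i)}{\e-\e_i},\qquad \one^Tf=\sum_id_if(\e_i).
\end{equation}
The vector $\one$ is the constant function, and functions of $\e$ act by multiplication. We realize level $i$ as the symmetric states of a cluster of $d_i$ spins $1/2$. In \eqref{states}, $D_I$ is defined by \eqref{Jspin} with the multiplicities of $I$.

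\begin{theorem}\label{thm:spin}
Write a simple joint eigenvalue of the $Q_i$ as $d_iP(\e_i)\Lambda(\e_i)$. The values $\Lambda(\e_i)$ extend uniquely to a solution $\Lambda\in\mathcal A$ of \eqref{quad}, and $\det J(2\Lambda)\ne0$. With these definitions, Theorems \ref{thm:off}, \ref{thm:prob} and \ref{thm:rec} hold for simple eigenvalues at arbitrary spins.
\end{theorem}

\begin{proof}
Give the spins $a$ of cluster $i$ separate inhomogeneities $z_a$ near $\e_i$. When the $z_a$ are distinct, \eqref{Jspin} for the points $z_a$ is \eqref{J} written for interpolating polynomials. In the monomial basis it is holomorphic in the $z_a$. Consider the commuting operators
\[
Q_i(z)=\sum_{a\in i}P(z_a)R_a,\qquad G_i(z)=\sum_{a\in i}(z_a-\e_i)P(z_a)R_a .
\]
Two spins $a,a'$ contribute $X_{aa'}/2(z_a-z_{a'})$ to $P(z_a)R_a$, where
\[
X_{aa'}=P(z_a)-\sum_\alpha q_\alpha(z_a)T_a^\alpha T_{a'}^\alpha .
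\]
At $z_a=z_{a'}$ this equals $P(z_a)(1-\vec\sigma_a\cdot\vec\sigma_{a'})$, which is symmetric in $a,a'$. The poles of $Q_i(z)$ and $G_i(z)$ therefore cancel. When the clusters collapse, $Q_i(z)$ becomes $Q_i$, by the identity $\sum_\alpha a_\alpha P/q_\alpha=P'$. The operator $G_i(z)$ becomes $\frac12P(\e_i)\sum_{a<a'}(1-\vec\sigma_a\cdot\vec\sigma_{a'})$, which is diagonalizable and whose kernel is the symmetric subspace.

A simple eigenvalue of the $Q_i$ is thus a simple joint eigenvalue of the family $(Q_i,G_i)$. It continues holomorphically in $z$, together with its projector and an eigenvector $\psi(z)$. For distinct $z_a$, this vector is a joint eigenvector of the $R_a$ with a simple eigenvalue. Let $\bra{\psi_0}$ be the left eigenvector at the collapsed point. It is symmetric in each cluster, so it annihilates the residues of $R_a$. Hence
\[
\Lambda_a(z)=\bra{\psi_0}R_a\ket{\psi(z)}\big/\langle\psi_0|\psi(z)\rangle
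\]
is holomorphic. Permuting the $z_a$ within a cluster permutes the $\Lambda_a$ in the same way. By Cramer's rule, each coefficient of the polynomial that interpolates the $\Lambda_a$ is a holomorphic function, alternating within clusters, divided by the Vandermonde determinant. It is therefore holomorphic. The limiting polynomial $\Lambda\in\mathcal A$ solves \eqref{quad} and has the required values.

For uniqueness, expand $P\Lambda=\sum_rg_r(\e-\e_i)^r$ at level $i$. At order $r<d_i$, \eqref{quad} reads
\[
(d_i-r-1)\,g_{r+1}=P(\e_i)^{-1}\sum_{j=0}^rg_jg_{r-j}+\cdots,
\]
where the omitted terms involve only $g_0,\dots,g_r$ and the values at the other levels. For $r<d_i-1$ these equations determine $g_{r+1}$ from the values. By induction, $g_r$ is a positive multiple of $P(\e_i)^{-r}g_0^{r+1}$ plus terms of lower degree in the values. The equation with $r=d_i-1$ then has a non-zero multiple of $g_0^{d_i+1}$ as its leading term. So \eqref{quad} has finitely many solutions in $\mathcal A$.

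The multiplicity of our solution equals the number of nearby solutions, counted with multiplicity, for distinct $z_a$. By Lemma \ref{lem:mult} these are joint eigenvalues of the $R_a$. On them $Q_i(z)$ is close to the given eigenvalue and $G_i(z)$ is close to zero, so there is exactly one. The multiplicity is one, and the Jacobian $J(2\Lambda)$ is invertible. All terms in \eqref{states}--\eqref{recF} now have limits as the clusters collapse, and the three theorems pass to the limit.
\end{proof}

\section{Conclusion}\label{sec:concl}

Inner products in Richardson-Gaudin models remain tractable when the two states belong to different models. For any anisotropy, any spins and any two magnetic fields, the transition probability between simple eigenstates is a ratio of Gaudin-like determinants. The linear system behind this formula also gives the phase. For spins $1/2$ it allows $k$ inhomogeneities to change at a cost exponential only in $k$, and Theorem \ref{thm:hard} shows that this dependence is necessary under a standard hypothesis.

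Two questions remain. For two general fields we obtain the phase from a recursion, and we do not know whether the inner product itself is a single Gaudin-like determinant or Pfaffian. We have also not treated the antisymmetric elliptic Gaudin model, which admits no magnetic field and is not of the form \eqref{R}.

\appendix

\section{Quadratic equations and generic parameters}\label{app:quad}

\subsection{The quadratic equations}

The operators $C_i=w_i\big(R_i-\frac12\sum_{j\neq i}1/\e_{ij}\big)$ are the charges of \cite{CDDF,FD} at coupling $-1/2$, written with Pauli matrices. They commute and satisfy \cite{DF,CDDF,FD}
\[
C_i^2=-\sum_{j\ne i}\frac{w_jC_j}{\e_{ij}}+\sum_\alpha\frac{b_\alpha^2}{q_\alpha(\e_i)}+\sum_{j\ne i}\frac{P(\e_j)}{4\e_{ij}^2}\sum_\alpha\frac{q_\alpha(\e_i)}{q_\alpha(\e_j)} .
\]
Substitute the eigenvalues and use $\sum_\alpha q_\alpha(\e_i)/q_\alpha(\e_j)=3+\e_{ij}P'(\e_j)/P(\e_j)$. The terms that contain neither $\Lambda$ nor $b$ group into second divided differences of $P$. Moved to the left, they contribute $a_xa_y/4$ for each $j\ne i$ and $a_xa_y/2$ for each pair of such indices. The total is $a_xa_y(L-1)^2/4$, which gives \eqref{quad}.

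\begin{proof}[Proof of Lemma \ref{lem:mult}]
The leading terms of \eqref{quad} are $P(\e_i)\Lambda_i^2$. The quotient of $\mathbb C[\Lambda]$ by these equations therefore has the $2^L$ square-free monomials as a basis. Multiplication by the $\Lambda_i$ is given by matrices polynomial in $b$, whose joint eigenvalues are the solutions with their multiplicities.

For $b$ near $(0,0,t)$ with $t$ large, the $R_i$ have $2^L$ distinct joint eigenvalues, and these exhaust the solutions. So $\sum_ix_iR_i$ and multiplication by $\sum_ix_i\Lambda_i$ have the same characteristic polynomial on an open set of fields, and hence for all fields. Finally, a solution has multiplicity one exactly when the Jacobian is invertible, and the Jacobian with respect to $P\Lambda$ is $J(2\Lambda)$.
\end{proof}

\subsection{Generic parameters}

Fix $q_x,q_y$ with $a_xa_y\Delta\neq0$, which is a dense condition, and fix the inhomogeneities. Non-resonance holds for generic $b,\tilde b$. The product of $\det(\one,H\one,\dots,H^{L-1}\one)$ over all pairs of eigenvalues is a polynomial in $b,\tilde b$. Indeed, it is the determinant of a polynomial in the commuting operators $R_i\otimes1$ and $1\otimes\tilde R_i$. It suffices to show that this product is not identically zero.

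Take $b=t(1,0,1)$ and $\tilde b=t(0,0,1)$, and let $t\to\infty$. By \eqref{quad}, $w_i\tilde\Lambda_i/t\to\pm1$ and $w_i\Lambda_i/t\to\pm\varrho_i$, where $\varrho_i^2=1+1/q_x(\e_i)$. Also $\chi=t\kappa_x/q_x$. Hence $H/t^2$ tends to a diagonal matrix with entries
\[
(\varrho_i\pm1)^2-\kappa_x^2\frac{q_y(\e_i)}{q_x(\e_i)}=2+\kappa_y^2\pm2\varrho_i .
\]
These are distinct for every choice of signs, because the $\varrho_i^2$ are distinct. The rescaled determinant tends to a non-zero Vandermonde determinant, as required.

\section{Permanents as inner products}\label{app:hard}

Computing the permanent of an $N\times N$ matrix with entries $0,1$ is \#P-hard \cite{Va}. Under the counting exponential time hypothesis it cannot be done in time $2^{o(N)}$, even for matrices with $O(N)$ non-zero entries \cite{Cu}.

Take such a matrix, with no zero row or column, and assign a spin $a=1,\dots,L$ to each non-zero entry. Let $r(a)$ be the row of $a$, and let $d_i$ be the number of non-zero entries in row $i$. Put
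\[
\e_a=\Omega\,r(a)+a/\Omega,\qquad \Omega=2^{CL},
\]
with $C$ a large integer constant. In the rational model with $b=(0,0,-1/2)$, the vector
\[
\prod_{i=1}^N\Big(\sum_a\frac{\sigma_a^+}{\e_a-v_i}\Big)\ket{\downarrow\cdots\downarrow}
\]
is an eigenstate, with $\Lambda_a=\frac12+\sum_i(\e_a-v_i)^{-1}$, provided the Bethe equations hold \cite{CVD}:
\[
1+\sum_a\frac1{\e_a-v_i}-2\sum_{j\ne i}\frac1{v_j-v_i}=0 .
\]
Set $v_i=\Omega i+y_i$ and multiply by $y_i$. The equations become $y_i=d_i+\eta_i(y)$, where $\eta_i$ is holomorphic and $O(L^2/\Omega)$ on the polydisc $|y_i-d_i|\le1/2$. By Cauchy's estimates this is a contraction on the polydisc of radius $1/4$. Iteration gives a real solution, and hence the eigenvalues, to any precision in polynomial time.

For this solution,
\[
-d_i\sum_a\frac{\sigma_a^+}{\e_a-v_i}=\sum_{r(a)=i}\sigma_a^++O(L^2/\Omega)
\]
in operator norm. Since $\prod_i(d_i+1)\le2^L$, the rescaled eigenstate lies within $O(L^32^L/\Omega)$ of the sum of all configurations with exactly one up spin in each row. That sum has squared norm $\prod_id_i$.

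Construct a second model in the same way from the columns, with counts $\tilde d_j$. The configurations common to both sums have one up spin in each row and each column, so their number is the permanent. The squared normalized inner product of the two eigenstates is therefore
\[
\frac{(\mathrm{per})^2}{\prod_id_i\prod_j\tilde d_j}+O(L^32^L/\Omega).
\]
The denominator is at most $4^L$. For large $C$, accuracy $4^{-L-1}$ thus determines the permanent. This proves \#P-hardness. For sparse matrices $k\le L=O(N)$, so an algorithm running in time $2^{o(k)}\mathrm{poly}(L)$ would compute their permanent in time $2^{o(N)}$. This completes the proof of Theorem \ref{thm:hard}. \qed

\end{document}
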